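# Exact structure of the correlation function and of the subharmonic spectrum at the accumulation points of the logistic map

Claude

*Autonomous unpublished manuscript*

## Abstract

The correlation function of the trajectory is studied analytically at every $m\cdot2^\infty$ accumulation point of the logistic map. A stratified form has been proposed for it on numerical grounds. We prove that this form is exact for the symbolic sequence and false for the trajectory, and we derive the scaling law that replaces it. The proof rests on a universal product formula for the individual Fourier amplitudes. It also shows that a typical subharmonic amplitude falls by exactly the factor $2|\alpha|$ per level, with lognormal fluctuations, and that the normalized spectrum of the deep levels tends to a singular continuous measure.

## I. Introduction

Correlation functions and power spectra are the usual means of recognizing a period-doubling cascade in a time series. The cascade itself is governed by a fixed point of renormalization [1]. At its accumulation point the motion is aperiodic, but its correlations do not decay, and one would like to know their exact form.

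Karamanos, Mistakidis and Mistakidis [2] proposed an answer for all $m\cdot2^\infty$ accumulation points. According to their Eqs. (13) and (15), the correlation function is *stratified*. This means that it is constant on each nonzero residue class modulo $m$ and on each set of lags
$$S_l=\{m2^lu:\ u\ \text{odd}\},\qquad l=0,1,2,\dots \tag{1}$$
For the symbolic sequence with $m=1$ this was known [3], as was its spectrum [4]. The other cases were supported by simulations and an approximate argument. Power laws at the Feigenbaum point are discussed in [5].

The spectrum of the trajectory has a longer history. Feigenbaum [6] gave an approximate recursion for its peaks. Nauenberg and Rudnick [7] found that the mean intensity of a peak falls by a factor of about $20.96$ per level. Rigorous studies at the fixed point are due to Collet, Eckmann and Thomas [8] and to Vul, Sinai and Khanin [9]. Closest to our approach is the work of Kuznetsov and Pikovsky [10] (see also [11]). They observed that renormalization acts on the frequency by doubling, so that scaling depends on the binary digits of the frequency and is typically statistical. We take this viewpoint from them. We know of no earlier theorem giving the asymptotics of the individual peaks.

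In the present work we prove such a theorem and deduce the structure of the correlation function from it. Each amplitude is asymptotically a product of values of one analytic function $W$ along a doubling orbit. Because $W$ has no zeros in the unit disc, the typical decay rate can be found exactly. Stratification would require $|W|=1$ on the unit circle, and this fails.

Sec. II contains the definitions and the published results that we use. Sec. III treats first the symbolic sequence and then the trajectory. Sec. IV summarizes and lists what remains open.

## II. The logistic map

Let $f(x)=rx(1-x)$ and $x_s=f^s(1/2)$. At an $m\cdot2^\infty$ accumulation point, $f^m$ restricts near $1/2$ to a unimodal map that is infinitely renormalizable by period doubling. The Feigenbaum point has $m=1$. Conjugate this restriction affinely to an even map $f_0$ with $f_0(0)=1$, and set
$$\lambda_n=-f_n(1),\qquad f_{n+1}(x)=-\lambda_n^{-1}f_n(f_n(\lambda_nx)),\qquad X_n(s)=f_n^s(0).$$
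We use four known facts.

**(F1) Combinatorics [12].** One has $X_n(s)\in[-\lambda_n,1]$, and $X_n(s)>0$ for odd $s$. For $q=m2^n$, the convex hulls of the $q$ sets $\{x_s:s\equiv i \bmod q\}$ are disjoint. The hull with $i=0$ contains $1/2$. The maximal length of the hulls tends to zero as $n\to\infty$.

**(F2) Convergence [13].** There is $\theta<1$ such that $f_n=g+O(\theta^n)$ on a complex neighbourhood of $[-1,1]$, where $g$ is the Feigenbaum fixed point. The index $n=\infty$ will refer to $g$. We write $\lambda=\lambda_\infty=0.39953\ldots$ and $\alpha=-1/\lambda=-2.5029\ldots$.

**(F3) Enclosure of $g$ [14].** Write $g(x)=G(x^2)$. The published rigorous enclosures of $G$, rounded very coarsely, give on $[0,1.001]$
$$G(\tau)=1-1.5276\,\tau+0.1048\,\tau^2+0.0267\,\tau^3-0.0035\,\tau^4+R(\tau), \tag{2}$$
with $|R|\le0.0002$, $|R'|\le0.001$, $|R''|\le0.004$ and $|R'''|\le0.01$. This is the only computer-assisted input.

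**(F4) The doubling map [15].** Let $V$ be a real Hölder function on the unit circle, and put $\mathcal L\varphi(z)=\sum_{v^2=z}e^{V(v)}\varphi(v)$. There are $\Lambda>0$, a positive continuous function $\gamma$ and a probability measure $\nu$ with
$$\mathcal L\gamma=\Lambda\gamma,\qquad \mathcal L^*\nu=\Lambda\nu,\qquad \nu(\gamma)=1,\qquad \Lambda^{-n}\mathcal L^n\varphi\to\nu(\varphi)\gamma .$$
The convergence is uniform for each continuous $\varphi$. The measure $\gamma\nu$ is invariant under $v\mapsto v^2$, has no atoms, and has full support.

Suppose also that $V$ has Lebesgue mean zero and $V(1)\neq0$, so that it is not cohomologous to a constant. Then $\Lambda>2$, and $\nu$ is singular with respect to Lebesgue measure. Moreover, the sums $\sum_{j<k}V(v^{2^j})$ obey the central limit theorem under Lebesgue measure, with positive variance.

Let $\langle\cdot\rangle$ denote the time average over $s\ge1$. The correlation function of the trajectory is
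$$C_{un}(t)=\langle x_sx_{s+t}\rangle-\langle x_s\rangle^2,\qquad C(t)=C_{un}(t)/C_{un}(0).$$
The symbol-to-symbol correlation function $K(t)$ is defined in the same way from $y_s$, where $y_s=1$ if $x_s>1/2$ and $y_s=0$ otherwise.

By (F1), $x_s$ is a uniform limit of sequences with periods $m2^n$. Parseval's identity therefore gives the absolutely convergent series
$$C_{un}(t)=\sum_{w\ne1}|\hat x(w)|^2w^t,\qquad \hat x(w)=\langle x_sw^{-s}\rangle, \tag{3}$$
where $w$ runs over the roots of unity of order dividing some $m2^n$.

We say that $w$ has *level* $k\ge1$ if $w^{m2^{k-1}}=-1$. Each level is a coset of the group of $m2^{k-1}$-th roots of unity. Hence $C$ is stratified exactly when, on each level $k\ge1$, all peaks have the same height.

## III. The structure of the correlation function

We begin with the symbols. By (F1), when $m\nmid s$ the symbol $y_s$ depends only on $s$ modulo $m$. Let $p_s$ be the $m$-periodic sequence equal to $y_s$ for $m\nmid s$, and equal to the mean $\langle y_{ms}\rangle$ on the multiples of $m$. Put $\bar y=m^{-1}\sum_{s=1}^mp_s$.

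**Proposition.** *At every $m\cdot2^\infty$ accumulation point, $\langle y_{ms}\rangle$ is $1/3$ or $2/3$, and*
$$K(t)=\frac{m^{-1}\sum_{s=1}^mp_sp_{s+t}-\bar y^2}{\bar y(1-\bar y)}\quad(m\nmid t),\qquad K(t)=1-\frac{2^{-l}}{3m\,\bar y(1-\bar y)}\quad(t\in S_l).$$

*Proof.* We have $X_n(2s)=-\lambda_nX_{n+1}(s)$, and $X_n(s)>0$ for odd $s$. So, up to exchanging the two symbols, $y_{ms}$ records the parity of the exponent of $2$ in $s$. This exponent is even with frequency $2/3$.

The sequence $y_s-p_s$ is supported on the multiples of $m$ and has mean zero there. It is thus orthogonal to all $m$-periodic sequences, and its autocorrelation vanishes for $m\nmid t$. This proves the first formula.

For $t\in S_l$, the symbols $y_s$ and $y_{s+t}$ can differ only if $m2^l$ divides $s$. In that case one of $s/m$ and $(s+t)/m$ has exponent $l$. The other has a larger exponent, of the opposite parity with frequency $2/3$. Therefore $2\bar y(1-\bar y)(1-K(t))=\tfrac23(m2^l)^{-1}$. ∎

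The proposal of [2] thus holds for the symbols, with rational coefficients. For $m=3$, for example, $(p_1,p_2,p_3)=(1,0,\tfrac13)$. Then $K=-\tfrac7{20}$ off the multiples of $3$, and $K=1-\tfrac9{20}2^{-l}$ on $S_l$.

We now turn to the trajectory. Let $\mathcal A$ be the set of functions continuous on $|v|\le1$ and analytic in $|v|<1$. Let $Z(v)=\langle g^s(0)v^{-s}\rangle$ be the Fourier amplitudes of the fixed point. We call an object *universal* if it depends only on $g$. Error terms are uniform in the frequency and may be complex.

**Theorem 1 (individual peaks).** *There are $\kappa<1$ and a universal Hölder continuous function $W\in\mathcal A$, with*
$$W(0)=1,\qquad |W(v)-1+0.445\,v|<0.13\quad(|v|\le1),$$
*for which the following hold.*

*(a) If $v$ has order $2^k$ with $k\ge1$, then $Z(v)\ne0$. For $k\ge2$,*
$$Z(v)=(2\alpha)^{-1}W(v)\,Z(v^2)\,e^{O(\kappa^k)}. \tag{4}$$
*In particular,*
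$$Z(v)=(2\alpha)^{-k}\,e^{O(1)}\prod_{j=0}^{k-1}W(v^{2^j}). \tag{5}$$

*(b) For every $m\cdot2^\infty$ accumulation point there is $F\in\mathcal A$, with $F(0)\neq0$, such that on level $k$*
$$\hat x(w)=Z(w^m)\,[F(w)+O(\kappa^k)]. \tag{6}$$

**Theorem 2 (typical peaks).** *At any $m\cdot2^\infty$ accumulation point, choose $w$ uniformly at random on level $k$. As $k\to\infty$, the variable*
$$\frac{\ln|\hat x(w)|+k\ln|2\alpha|}{\sqrt k}$$
*converges in distribution to a centred Gaussian with a universal positive variance.*

**Theorem 3 (correlation function).** *There are a universal number $\rho$, with $1/(2\alpha^2)<\rho<1$, and a universal function $\Phi$ on the integers with the following property. For every $m\cdot2^\infty$ accumulation point there are $c>0$ and a singular continuous probability measure $\sigma$ on the circle such that*
$$C(t)-C(t+m2^nu)=c\,\rho^n\,[\psi(t)\Phi(u)+o(1)],\qquad \psi(t)=\int w^t\,d\sigma(w). \tag{7}$$
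*Here $t$ is any fixed integer, $n\to\infty$, and the error is uniform in the integer $u$. Furthermore:*

*(i) $\Phi(2u)=\rho\,\Phi(u)$, and $\Phi(u)>0$ for $u\ne0$. The function $\Phi$ is not constant on the odd integers.*

*(ii) The total power on level $k$ is asymptotic to a positive constant times $\rho^k$. Its normalized distribution over the circle converges weakly to $\sigma$.*

*(iii) For all sufficiently large $l$, the function $C$ takes infinitely many values on $S_l$.*

At $t=0$, Eq. (7) reads $1-C(m2^lu)=c\rho^l[\Phi(u)+o(1)]$. So even the leading term of $1-C$ on $S_l$ depends on the odd factor $u$.

### The exact recursion

Write $f_n(x)=G_n(x^2)$, and put
$$U_n=G_n^{-1},\qquad h_n(x)=\sqrt{U_n(-\lambda_nx)},\qquad b_n=h_n'/\lambda_n .$$
Then $h_n(1)=1$, and
$$X_n(2s)=-\lambda_nX_{n+1}(s),\qquad X_n(2s-1)=h_n(X_{n+1}(s)). \tag{8}$$
These two branches form Feigenbaum's presentation function [16].

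Fix $\lambda'\in(\lambda,0.4)$ close enough to $\lambda$ that (F2) gives exponential convergence of $U_n$ and $h_n$, with all derivatives, on $J=[-\lambda',1]$. Omitting the index, we claim that on $J$, for $n=\infty$,
$$\begin{gathered}
0.758<h\le1,\qquad 0.832<h(0)<0.833,\\
0<b<0.478,\qquad |b'|<0.094,\qquad |b''|<0.094,\\
0.444<b(0)<0.447,\qquad |b(0)-b(1)|<0.048,\\
|U'(0)|<0.743,\qquad |U'(1)-U'(0)|<0.09,\qquad |U'''|<0.18 .
\end{gathered} \tag{9}$$
All of these follow from (2) by direct substitution.

- The first line follows from $g(0.758)>0.16$ and $g(0.832)>0>g(0.833)$.
- On $[0.758,1]$ one has $|g'|>2.095$, $-2.13<g''<0$ and $|g'''|<4.68$. The second line follows from
$$b=1/|g'\circ h|,\qquad b'=\lambda b^3\,g''\circ h,\qquad b''=\lambda^2b^4\left[3b\,(g''\circ h)^2+g'''\circ h\right].$$
- One has $1.3472<|G'(h(0)^2)|<1.3498$, $|G'(0)|=1.5276\pm0.001$ and $|G'(1)|=1.2519\pm0.001$. These give the third line and the bounds on $U'$.
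- On $[0,1.001]$ one has $|G'|>1.25$, $|G''|<0.332$ and $|G'''|<0.171$. These bound $U'''=\left[(3G''^2-G'G''')/G'^5\right]\circ U$.

By (F2) there is $n_0$ such that (9) and $\lambda_n<\lambda'$ hold for all $n_0\le n\le\infty$. From now on every renormalization index lies in this range. Both branches in (8) then map $J$ into itself, with Lipschitz constants below $0.4$.

For $v$ of order $2^k$, $k\ge1$, and $\xi\in C^2(J)$, define
$$L_{n,v}(\xi)=\Big\langle v^{-s}\int_0^{X_n(s)}\xi\Big\rangle,\qquad Z_n(v)=L_{n,v}(1).$$
Thus $Z_\infty=Z$. The choice of primitive of $\xi$ is immaterial, since $\langle v^{-s}\rangle=0$. Splitting the average into even and odd times gives, for $k\ge2$,
$$L_{n,v}=-\frac{\lambda_n}{2}\,L_{n+1,v^2}\circ M_{n,v},\qquad M_{n,v}\xi(x)=\xi(-\lambda_nx)-v\,b_n(x)\,\xi(h_n(x)). \tag{10}$$

The first term of $M_{n,v}$ contracts linear functions only by the factor $\lambda_n$, which is too weak for our estimates. The dynamics lets us remove this mode at no cost. Since $X_n(s)^2=U_n(X_n(s+1))$, the functional $L_{n,v}$ annihilates
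$$\chi_{n,v}(x)=2x-vU_n'(x).$$
It is therefore unchanged by the projection
$$\Pi_{n,v}\xi=\xi-\frac{\xi(1)-\xi(0)}{\chi_{n,v}(1)-\chi_{n,v}(0)}\,\chi_{n,v}.$$
By (9), the denominator has modulus at least $1.91$ for $|v|\le1$.

The range of $\Pi_{n,v}$ consists of the functions $a+\eta$, with $a\in\mathbb C$ and $\eta$ in
$$\mathcal B=\{\eta\in C^2(J):\eta(0)=\eta(1)=0\},\qquad \|\eta\|=\sup_J|\eta''| .$$
We may thus replace $M_{n,v}$ in (10) by $A_{n,v}=\Pi_{n+1,v^2}M_{n,v}$. This operator is analytic in $v$ near the closed unit disc.

**Lemma 1.** *Let $|v|\le1$ and $A_{n,v}(a+\eta)=a^++\eta^+$. Then*
$$|a^+-(1-vb_n(0))\,a|\le0.02|a|+0.16\|\eta\|,\qquad \|\eta^+\|\le0.1|a|+0.25\|\eta\| .$$

*Proof.* Drop the indices and put $N=\|\eta\|$. Since $\eta$ vanishes at $0$ and $1$, we have $|\eta(x)|\le N|x(1-x)|/2$ on $J$ and $|\eta'|\le N/2$ on $[0,1]$. Hence
$$|\eta(h(0))|\le0.07N,\qquad |\eta(-\lambda)|\le0.28N,\qquad |\eta\circ h|\le0.092N .$$
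For $\xi=a+\eta$,
$$M\xi(0)=a-vb(0)\,[a+\eta(h(0))],\qquad M\xi(1)=a+\eta(-\lambda)-vb(1)\,a .$$
These differ by at most $0.048|a|+0.3113N$. The multiple $c_*\chi$ removed by $\Pi$ therefore satisfies
$$|c_*|\le0.026|a|+0.163N .$$
Since $a^+=M\xi(0)+c_*v^2U'(0)$, the first bound follows.

For the second bound, $h'=\lambda b$ gives
$$(b\cdot\xi\circ h)''=b''\,\xi\circ h+3\lambda bb'\,\xi'\circ h+\lambda^2b^3\,\xi''\circ h .$$
Therefore
$$\|\eta^+\|\le0.16N+0.094\,(|a|+0.092N)+0.027N+0.018N+0.18|c_*|\le0.1|a|+0.25N .\qquad∎$$

### The function $W$ and the proof of Theorem 1(a)

We apply a complex cone contraction of a standard kind (compare [17]). Write the blocks of $A_{n,v}$ as
$$a^+=E_1a+E_2(\eta),\qquad \eta^+=aE_3+E_4\eta .$$
For $\omega$ in the closed unit ball of $\mathcal B^*$, let $[\omega]$ be the functional $a+\eta\mapsto a+\omega(\eta)$. Then
$$[\omega]\circ A_{n,v}=D_{n,v}(\omega)\,[\Gamma_{n,v}\omega],$$
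where
$$D_{n,v}(\omega)=E_1+\omega(E_3),\qquad \Gamma_{n,v}\omega=\frac{E_2+\omega\circ E_4}{D_{n,v}(\omega)} .$$
Lemma 1 gives
$$|D_{n,v}(\omega)-1+vb_n(0)|\le0.12,\qquad |D_{n,v}(\omega)|\ge0.433,\qquad \|\Gamma_{n,v}\omega\|\le\frac{0.41}{0.433}<1. \tag{11}$$
Moreover, with indices omitted,
$$\Gamma\omega-\Gamma\omega'=\frac{(\omega-\omega')\circ E_4-(\omega-\omega')(E_3)\;\Gamma\omega'}{D(\omega)} . \tag{12}$$
So each $\Gamma_{n,v}$ maps the ball into itself and contracts it by the factor $0.35/0.433<0.81$. The limits
$$\omega_n(v)=\lim_{j\to\infty}\Gamma_{n,v}\Gamma_{n+1,v^2}\cdots\Gamma_{n+j,v^{2^j}}0$$
therefore exist uniformly on $|v|\le1$. They are continuous there and analytic inside. Define
$$W_n(v)=D_{n,v}(\omega_{n+1}(v^2)),\qquad W=W_\infty .$$

Then $W_n\in\mathcal A$, and (9) and (11) give the bound on $W$ in Theorem 1. We have $W(0)=1$ because $A_{n,0}$ fixes the constants. The modulus of continuity $\delta$ of $\omega_\infty$ satisfies $\delta(\varepsilon)\le0.81\,\delta(2\varepsilon)+O(\varepsilon)$. Hence $\omega_\infty$ and $W$ are Hölder continuous.

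Next we show that, for $v$ of order $2^k$, one has $Z_n(v)\neq0$ and $L_{n,v}=Z_n(v)\,[\tilde\omega_{n,v}]$ on $\mathbb C\oplus\mathcal B$, with $\|\tilde\omega_{n,v}\|\le1$. For $k=1$, Eq. (8) gives
$$L_{n,-1}(\xi)=-\frac12\Big\langle\int_{-\lambda_nX_{n+1}(s)}^{h_n(X_{n+1}(s))}\xi\Big\rangle . \tag{13}$$
The upper limit exceeds the lower one by more than $0.59$, and $|\eta|\le0.28\|\eta\|$ on $J$. This proves the case $k=1$. Induction using (10) then gives
$$\tilde\omega_{n,v}=\Gamma_{n,v}\tilde\omega_{n+1,v^2},\qquad Z_n(v)=-\frac{\lambda_n}2\,D_{n,v}(\tilde\omega_{n+1,v^2})\,Z_{n+1}(v^2). \tag{14}$$
By contraction,
$$\|\tilde\omega_{n,v}-\omega_n(v)\|\le2\,(0.81)^{k-1}. \tag{15}$$
All values of $D$ lie in the disc $|D-1|\le0.567$, on which the logarithm is Lipschitz. Thus, for $k\ge2$,
$$Z_n(v)=-\frac{\lambda_n}2\,W_n(v)\,Z_{n+1}(v^2)\,e^{O(0.81^k)}. \tag{16}$$
Taking $n=\infty$ proves (4), and iteration gives (5). ∎

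### Passage to the $m\cdot2^\infty$ points: proof of Theorem 1(b)

**Lemma 2.** *Uniformly in $v$, one has $W_n(v)=W(v)\,e^{O(\theta^n)}$ and $Z_n(v)=Z(v)\,e^{O(\theta^n)}$.*

*Proof.* By (F2), $A_{n,v}-A_{\infty,v}=O(\theta^n)$ as an operator from $C^3$ to $C^2$. To allow for the lost derivative, give $\mathcal B\cap C^3$ the norm
$$|\eta|_\varepsilon=\max\{\|\eta\|,\ \varepsilon\sup|\eta'''|\}.$$
Let $|\cdot|_*$ be the dual norm, so that $|\omega|_*\le\|\omega\|$.

One more differentiation in the proof of Lemma 1 gives
$$\sup|(E_4\eta)'''|\le0.07\sup|\eta'''|+O(\|\eta\|).$$
For a small fixed $\varepsilon$ we therefore still have $|E_3|_\varepsilon\le0.1$ and $|E_4\eta|_\varepsilon\le0.25|\eta|_\varepsilon$. By (12), for $\omega,\omega'$ in the unit ball of $\mathcal B^*$,
$$\begin{aligned}
|\Gamma_{n,v}\omega-\Gamma_{\infty,v}\omega'|_*&\le0.81\,|\omega-\omega'|_*+O(\theta^n),\\
|D_{n,v}(\omega)-D_{\infty,v}(\omega')|&\le0.1\,|\omega-\omega'|_*+O(\theta^n).
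\end{aligned} \tag{17}$$
Iterating the first line gives $|\omega_n(v)-\omega_\infty(v)|_*=O(\theta^n)$. The second line then proves the claim for $W_n$.

By (8), the bounded sequence $d_n=\sup_s|X_n(s)-X_\infty(s)|$ satisfies $d_n\le0.4\,d_{n+1}+O(\theta^n)$. Hence $d_n=O(\theta^n)$. By (13), both $Z_n(-1)-Z(-1)$ and $|\tilde\omega_{n,-1}-\tilde\omega_{\infty,-1}|_*$ are $O(\theta^n)$. The first line of (17) extends the latter estimate to all $v$. Finally, iterate (14) down to the root $-1$. The $j$-th factors for $Z_n$ and for $Z$ have ratio $e^{O(\theta^{n+j})}$, and these errors are summable. ∎

Fix $\kappa<1$ with $\kappa^2\ge\max(0.81,\theta)$. By Lemma 2, the product
$$F_1(v)=\prod_{j\ge0}\frac{\lambda_{n_0+j}\,W_{n_0+j}(v^{2^j})}{\lambda\,W(v^{2^j})}$$
converges uniformly to a zero-free element of $\mathcal A$. For $v$ of order $2^k$, apply (16) $\lfloor k/2\rfloor$ times to both $Z_{n_0}(v)$ and $Z(v)$. Then apply Lemma 2 to the remaining ratio. This gives
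$$Z_{n_0}(v)=Z(v)\,F_1(v)\,e^{O(\kappa^k)}. \tag{18}$$

It remains to include the first $n_0$ renormalizations. Put $q=m2^{n_0}$. We have $x_{qs}=H_0(X_{n_0}(s))$ with $H_0$ affine and nonconstant. For $0<i<q$, (F1) shows that $f^i$ is a diffeomorphism from the hull of the class $-i$ onto the hull of the class $0$. Hence $x_{qs-i}=H_i(X_{n_0}(s))$ for a smooth function $H_i$, which we extend smoothly to $J$. On a level $k>n_0$,
$$\hat x(w)=L_{n_0,w^q}(\xi_w),\qquad \xi_w=\frac1q\sum_{i=0}^{q-1}w^iH_i' .$$
By (15),
$$\hat x(w)=Z_{n_0}(w^q)\,[F_2(w)+O(0.81^k)],\qquad F_2(w)=[\omega_{n_0}(w^q)]\,(\Pi_{n_0,w^q}\xi_w).$$
Here $F_2\in\mathcal A$ and $F_2(0)=H_0'/q\ne0$. Combining this with (18) and $n_0$ applications of (4) proves (6), with
$$F(w)=\frac{(2\alpha)^{n_0}F_1(w^q)\,F_2(w)}{\prod_{j<n_0}W(w^{m2^j})}.$$
The finitely many lower levels are absorbed in the error term, since $Z\ne0$. ∎

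### The typical peak: proof of Theorem 2

Put $V=2\ln|W|$. Since $W$ has no zeros in the closed disc, $V$ is harmonic inside. Its mean over the circle is therefore $2\ln|W(0)|=0$. Also $|W(1)|<0.69$, so $V(1)\ne0$. All of (F4) thus applies to $V$.

The point $v=w^m$ is uniform among the roots of order $2^k$. These are the midpoints of the arcs between consecutive $2^{k-1}$-th roots of unity. By Hölder continuity, $\sum_{j<k}V(v^{2^j})$ varies by $O(1)$ on each such arc. The sum therefore obeys the same central limit theorem as under Lebesgue measure, and (5) proves the assertion for $Z(v)$.

The function $F\in\mathcal A$ is not identically zero, so its zeros on the circle form a closed null set. The points of level $k$ equidistribute. Hence $\ln|F(w)+O(\kappa^k)|$ is bounded in probability, and (6) finishes the proof. ∎

### The correlation function: proof of Theorem 3

Take $\mathcal L,\Lambda,\gamma,\nu$ from (F4) with $e^V=|W|^2$, and define
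$$\rho=\frac{\Lambda}{4\alpha^2},\qquad \varphi^F(v)=\sum_{w^m=v}|F(w)|^2\varphi(w),\qquad \tilde\sigma(\varphi)=\nu(\varphi^F).$$
The measure $\tilde\sigma$ is singular and has no atoms, because $\nu$ has these properties. It is nonzero because $\nu$ has full support. Put $\sigma=\tilde\sigma/\tilde\sigma(1)$. The inequality $\Lambda>2$ gives $\rho>1/(2\alpha^2)$.

For $z$ of order $2^k$, $k\ge1$, and continuous $\varphi$, consider
$$T_n(z,\varphi)=\rho^{-n}\sum_{w^{m2^n}=z}|\hat x(w)|^2\varphi(w).$$
We claim that there are universal numbers $I(z)>0$ such that
$$T_n(z,\varphi)\to I(z)\,\tilde\sigma(\varphi),\qquad I(z)=\gamma(z)\,|Z(z)|^2e^{O(\kappa^k)},\qquad T_n(z,1)=O(|Z(z)|^2). \tag{19}$$
The last bound is uniform in $n$ and $z$.

We may assume $\varphi\ge0$. Fix $p\ge0$, take $n\ge p$, and group the terms by $\zeta=w^{m2^{n-p}}$, which has order $2^{k+p}$. Equation (6) and $n-p$ applications of (4) give
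$$T_n(z,\varphi)=e^{O(\kappa^{k+p})}\,\rho^{-p}\sum_{\zeta^{2^p}=z}|Z(\zeta)|^2\Big[\Lambda^{-(n-p)}\mathcal L^{n-p}\varphi^F(\zeta)+O(\kappa^n)\Big]. \tag{20}$$
By (F4), every limit point of $T_n(z,\varphi)$ equals $\tilde\sigma(\varphi)\,I_p(z)\,e^{O(\kappa^{k+p})}$, where
$$I_p(z)=\rho^{-p}\sum_{\zeta^{2^p}=z}\gamma(\zeta)\,|Z(\zeta)|^2 .$$
Taking $\varphi=1$ and comparing different values of $p$ shows that $\ln I_p(z)$ is a Cauchy sequence. Call the limit of $I_p(z)$ by the name $I(z)$. Letting $p\to\infty$ proves the convergence in (19), and the case $p=0$ gives the other two estimates.

The choice $z=-1$ in (19) proves (ii). Since the total power is finite, it also gives $\rho<1$.

Now (3) yields
$$\rho^{-n}\,[C_{un}(t)-C_{un}(t+m2^nu)]=\sum_{z\ne1}(1-z^u)\,T_n(z,w^t),$$
where $z$ runs over the roots of unity whose order is a power of $2$. By Parseval's identity, $\sum|Z(z)|^2<\infty$. Dominated convergence therefore proves (7), uniformly in $u$, with
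$$c=\frac{\tilde\sigma(1)}{C_{un}(0)},\qquad \Phi(u)=\sum_{z\ne1}I(z)\,(1-z^u)=\sum_{z\ne1}I(z)\,(1-\operatorname{Re}z^u). \tag{21}$$
The last equality uses $I(\bar z)=I(z)$, which follows from (19) and $|\hat x(\bar w)|=|\hat x(w)|$.

*Proof of (i).* Positivity is clear from (21). The relation $\Phi(2u)=\rho\Phi(u)$ follows from (7) at $t=0$.

Suppose that $\Phi$ were constant on the odd integers. Then $(1-(-1)^u)\Phi(u)$ would have Fourier components only at $z=\pm1$. This forces $I(z)=I(-z)$ for all $z\ne\pm1$. But for $z$ of order $2^k$, $k\ge2$, Eqs. (4) and (19) give
$$\frac{I(z)}{I(-z)}=\frac{\gamma(z)\,|W(z)|^2}{\gamma(-z)\,|W(-z)|^2}\,e^{O(\kappa^k)} .$$
These roots become dense as $k\to\infty$, so $\gamma|W|^2$ would be an even function. Evaluating $\mathcal L\gamma=\Lambda\gamma$ at $1$ would then give $\Lambda=2|W(1)|^2<2$. This contradicts $\Lambda>2$.

*Proof of (iii).* The measure $\gamma\nu$ is not Lebesgue measure, so one of its Fourier coefficients of positive index is nonzero. By invariance under doubling, we can take this index $u_0$ to be odd. By (F4), as $l\to\infty$,
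$$\psi(m2^lu_0)=\frac1{\tilde\sigma(1)}\int z^{u_0}\,\Lambda^{-l}\mathcal L^l1^F\,d\nu\ \longrightarrow\ \int z^{u_0}\gamma\,d\nu\ne0 .$$
Fix a large $l$ and put $t=m2^lu_0$, so that $\psi(t)\neq0$. The lags $t+m2^n$ with $n>l$ all belong to $S_l$. By (7), the differences $C(t)-C(t+m2^n)$ are nonzero for large $n$ and tend to zero. Hence $C$ takes infinitely many values on $S_l$. ∎

These results are compatible with the simulations of [2]. In (21), the terms $z=-1$ and $z=\pm i$ contribute equally to all odd $u$. The dependence on $u$ starts only with the much weaker roots of order $8$, and is easy to miss in a plot.

By (ii), the constant $2/\rho$ is the ratio of mean intensities found numerically in [7], so $1/\rho\approx10.48$. The data of [2] give $1-C\approx0.0168$, $0.0016$ and $0.00015$ on $S_2$, $S_3$ and $S_4$, in agreement with this value. By Theorem 2, the *typical* intensity falls instead by the factor $4\alpha^2=25.058\ldots$ per level. The inequality $\Lambda>2$ proves that this is strictly larger than $2/\rho$.

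## IV. Summary and Conclusions

We have determined the structure of both correlation functions at all $m\cdot2^\infty$ accumulation points of the logistic map. The symbol-to-symbol correlation function is stratified, and its coefficients are given in closed form. The correlation function of the trajectory is not stratified at any of these points. It obeys the scaling law (7), with a universal rate $\rho$ and a universal profile $\Phi$.

The difference has a simple spectral form. Stratification spreads the power of each level evenly over its peaks, whereas for the trajectory the power concentrates on a singular continuous measure. The individual peaks follow the product formula of Theorem 1, and their typical decay is fixed by Feigenbaum's constant $\alpha$ alone.

Some questions remain open. Theorem 3(iii) does not decide the finitely many shallow strata or the individual nonzero classes modulo $m$. We have not excluded zeros of the non-universal factor $F$, so exceptional peaks could be much weaker than the corresponding $Z(w^m)$. It would also be of interest to prove Lemma 1 for period tripling and for other critical orders.
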